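# A short proof that the complex of non-degenerate subspaces is Cohen–Macaulay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devillers, Gramlich and Mühlherr proved that, over a sufficiently large field, the complex of non-degenerate subspaces of a hermitian space is Cohen–Macaulay. We give a short proof with the same bounds. It rests on a version of the Solomon–Tits theorem: a set of subspaces is Cohen–Macaulay if a random vector satisfies the matroid exchange axiom with high probability. For non-degenerate subspaces this hypothesis takes one paragraph to check. The same criterion gives the authors' theorem on intersections of generalized Phan geometries.

## 1. Introduction

Throughout, $K$ is a field, $\sigma$ is an automorphism of $K$ with $\sigma^2=\mathrm{id}$, and $V$ is a $K$-vector space of dimension $n+1$. A *form* is a $\sigma$-hermitian form. Lines and planes are subspaces of dimension one and two. Put $q=|K|$, with $q=\infty$ and $1/q=0$ if $K$ is infinite. Put $c=\sqrt q+1$ if $K$ is finite and $\sigma\ne\mathrm{id}$, and $c=2$ otherwise.

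We identify a set of subspaces with its simplicial complex of chains. A *$d$-bouquet* is a complex homotopy equivalent to a wedge of one or more $d$-spheres. The empty complex is the only $(-1)$-bouquet. A $d$-dimensional complex is *Cohen–Macaulay* if it is homotopy equivalent to a wedge of $d$-spheres and the link of each $p$-simplex is homotopy equivalent to a wedge of $(d-p-1)$-spheres.

**Theorem A** (Devillers–Gramlich–Mühlherr [5, Main Theorem]). *Let $h$ be a non-degenerate form on $V$ such that*

$$\text{every non-degenerate plane contains a non-isotropic vector.}\tag{$*$}$$

*If $2^{n-1}c<q$, then the complex $\Gamma$ of proper non-zero non-degenerate subspaces of $V$ is Cohen–Macaulay of dimension $n-1$ and is an $(n-1)$-bouquet.*

Condition $(*)$ is not stated in [5], but it loses no case in which the theorem is true. It is automatic unless $\operatorname{char}K=2$ and $\sigma=\mathrm{id}$, and whenever it fails, so does the conclusion. Both facts are proved at the end of Section 4.

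### Previous work

Simple connectivity of $\Gamma$ was known earlier, for $n\ge3$ and apart from a few small fields; see [3, 4]. Piterman and Welker [11] later used Garland's method to treat finite unitary spaces with $\dim V\le\sqrt q$. Their bound is better, but their conclusion concerns only homology in characteristic zero.

The only proof of Theorem A that I know of is the one in [5], which follows the strategy of Abels and Abramenko [1, 2]. One fixes a line $L$ and is led, by induction, to the posets
$$\{W\subsetneq U : W\in\Gamma,\ W+L\in\Gamma\}.$$
The difficulty is that these are not of the same kind as $\Gamma$. In [5] they are identified as intersections of *generalized Phan geometries*, each given by a flag and a sequence of forms. This larger class must then be shown to be closed under the induction. That requires extending and projecting forms, constructing new flags, and a case analysis of radicals [5, Lemmas 4.1–4.3 and 4.10–4.12]. The authors call the last part "elementary but extremely technical". The sequel on types $B_n$ and $C_n$ [9] relies on the same analysis.

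### What is new

We do not identify these posets at all. We keep track of a single number.

A *family* in $V$ is any set $P$ of subspaces with $0,V\in P$. Write $\bar P=P\setminus\{0,V\}$. Define the *exchange defect* of $P$ by
$$\varepsilon(P)=\max_{\substack{A,\,C\in P\\ \dim A<\dim C}}\ \Pr_{v\in C}\,[\,A+Kv\notin P\,].$$
We do not require $A\subseteq C$. For finite $K$, the vector $v$ is uniformly distributed. For infinite $K$, "probability zero" means "not Zariski dense"; see Section 2.

**Theorem B.** *Let $P$ be a family in $V$ with $2^{n-1}\varepsilon(P)<1-1/q$. Then $\bar P$ is Cohen–Macaulay of dimension $n-1$ and is an $(n-1)$-bouquet.*

The family of all subspaces has defect zero, so Theorem B contains the Solomon–Tits theorem in type $A_n$.

The contribution of this paper is Theorem B and the resulting proof of Theorem A. No forms occur in the induction, and the closure lemmas of [5] are replaced by a union bound. The form $h$ is used only to show that $\varepsilon\le c/q$. Generalized Phan geometries are no longer needed for Theorem A, and Section 5 recovers the theorem about them as a second application. The bounds on $q$ are those of [5].

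Two ingredients are borrowed. The topological step, contracting towards a line and then adding the remaining vertices, goes back to Quillen's proof of the Solomon–Tits theorem [12]. We use it as in [1, 2, 5], where a factor of two per dimension also appears. The definition of $\varepsilon$ is modelled on the augmentation axiom for matroids and $q$-matroids [8]. The shellability results for $q$-matroids [6] do not apply here, because our families are not closed under taking subspaces.

## 2. Standard facts

**Probability.** Let $S$ be a subset of a finite-dimensional $K$-space $C$. If $K$ is finite, the probability of $S$ is $|S|/|C|$. If $K$ is infinite, so is the fixed field $K_0$ of $\sigma$. We then give $S$ probability $0$ if some non-zero polynomial over $K$, in $K_0$-linear coordinates on $C$, vanishes on $S$. Otherwise we give $S$ probability $1$. We use only the following properties.

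* **(P1)** Probability is monotone and subadditive, and $C$ has probability $1$.
* **(P2)** Taking the preimage under a linear surjection preserves probability.
* **(P3)** A hyperplane has probability $1/q$. If a form $f$ on $C$ has a non-isotropic vector, then $\Pr_{v\in C}[f(v,v)=0]\le c/q$.

For finite $K$ only the last claim needs comment. Since $x^\sigma=x^{c-1}$ for $x\in K$, the function $f(v,v)$ is given by a non-zero polynomial of degree $c$. Such a polynomial vanishes on at most a fraction $c/q$ of all vectors [10, Theorem 6.13].

For infinite $K$, (P1) holds because a product of non-zero polynomials cannot vanish at every point of $K_0^r$, and (P3) is immediate. For (P2), write the surjection as $C'\times N\to C'$. A polynomial vanishing on $S\subseteq C'$ also vanishes on $S\times N$. Conversely, if $F(x,y)\ne0$ vanishes on $S\times N$, then some specialization $F(x,y_0)$ is non-zero and vanishes on $S$.

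**Topology.**

* **(T1)** Two order-preserving maps $f,g$ between posets with $f\le g$ are homotopic [13, 1.3].
* **(T2)** The join of an $a$-bouquet and a $b$-bouquet is an $(a+b+1)$-bouquet.
* **(T3)** Let $X$ be contractible or a $d$-bouquet, where $d\ge0$. Attaching cones to $X$ along one or more subcomplexes, each a $(d-1)$-bouquet, gives a $d$-bouquet.

Fact (T2) follows from $X*Y\simeq\Sigma(X\wedge Y)$ for non-empty complexes. In (T3) the attaching maps are null-homotopic, because $X$ is $(d-1)$-connected. The result is therefore homotopy equivalent to the wedge of $X$ with the suspensions of the subcomplexes [7, Proposition 0.18].

## 3. Proof of Theorem B

**Lemma 1.** *Let $P$ be a family in $V$.*

*(a) For $X\subsetneq Z$ in $P$, the family $P[X,Z]=\{W/X: W\in P,\ X\subseteq W\subseteq Z\}$ in $Z/X$ has defect at most $\varepsilon(P)$.*

*(b) Let $L\in P$ be a line, and let $0\ne U\in P$ with $L\not\subseteq U$. Then the family*
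$$Q=\{W\subsetneq U: W\in P,\ W+L\in P\}\cup\{U\}$$
*in $U$ has defect at most $2\varepsilon(P)$.*

*Proof.* For (a), apply (P2) to the maps $C\to C/X$.

For (b), let $A,C\in Q$ with $\dim A<\dim C$. Then $A$, $C$ and $A+L$ lie in $P$. If $A$ is a hyperplane of $U$, then $A+Kv\in\{A,U\}\subseteq Q$ for every $v\in C$. So assume $\dim(A+L)<\dim U$. If $v\in C$ and $A+Kv\notin Q$, then
$$A+Kv\notin P\qquad\text{or}\qquad (A+L)+Kv\notin P.$$
The first event has probability at most $\varepsilon(P)$. It suffices to show the same for the second.

If $C=U$, apply the definition of $\varepsilon(P)$ to the pair $(A+L,U)$.

If $C\ne U$, then $C+L\in P$ and $\dim(A+L)<\dim(C+L)$. So the second event has probability at most $\varepsilon(P)$ for $v\in C\oplus L$. It depends only on the component of $v$ in $C$, so by (P2) it has the same probability for $v\in C$. ∎

*Proof of Theorem B.* We first show by induction on $n$ that $\bar P$ is an $(n-1)$-bouquet. For $n=0$ it is empty, so let $n\ge1$.

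We have $\varepsilon(P)+1/q<1$. Hence, for any $A\in P$ and any hyperplane containing $A$, there is a vector $v$ outside that hyperplane with $A+Kv\in P$. Applying this repeatedly, starting from $0$, gives a hyperplane $H\in P$. Applying it once more gives a line $L\in P$ with $L\not\subseteq H$. Put
$$Y=\{W\in\bar P: W+L\in\bar P\}.$$
The inclusions $W\subseteq W+L\supseteq L$ take place in $Y$, so $Y$ is contractible by (T1). Also $Y\ne\bar P$, since $H\notin Y$.

Add the remaining vertices of $\bar P$ to $Y$ one dimension at a time, in decreasing order. Distinct vertices of equal dimension are not adjacent, so each new vertex $U$ is attached by a cone over its link in the previous stage. Let $k=\dim U$. We have $L\not\subseteq U$, because $U\notin Y$.

* All vertices above $U$ are already present. They form $\overline{P[U,V]}$, which is an $(n-k-1)$-bouquet by Lemma 1(a) and induction.
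* The vertices below $U$ that are already present are those in $Y$. They form $\bar Q$, with $Q$ as in Lemma 1(b). Since $k\le n$, we have $2^{k-2}\varepsilon(Q)\le2^{n-1}\varepsilon(P)$. So $\bar Q$ is a $(k-2)$-bouquet by induction.

The link is the join of these two complexes, and hence an $(n-2)$-bouquet by (T2). By (T3), $\bar P$ is an $(n-1)$-bouquet. In particular its dimension, which is at most $n-1$, equals $n-1$.

Finally, let $W_0\subsetneq\dots\subsetneq W_p$ be a $p$-simplex, and put $W_{-1}=0$ and $W_{p+1}=V$. Its link is the join of the complexes $\overline{P[W_{i-1},W_i]}$ for $0\le i\le p+1$. By Lemma 1(a) and what we have just proved, the $i$-th factor is a $(\dim(W_i/W_{i-1})-2)$-bouquet. By (T2), the link is an $(n-p-2)$-bouquet. ∎

## 4. Proof of Theorem A

We use $(*)$ in the following way: *a subspace on which the form is not identically zero contains a non-isotropic vector.* Indeed, two isotropic vectors that are not orthogonal span a non-degenerate plane.

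**Lemma 2.** *The family $P=\Gamma\cup\{0,V\}$ satisfies $\varepsilon(P)\le c/q$, with strict inequality if $K$ is finite.*

*Proof.* Let $A$ and $C$ be non-degenerate, with $\dim A<\dim C$. Let $\pi$ be the projection of $V=A\oplus A^\perp$ onto $A^\perp$. Then $A+Kv$ is the orthogonal sum of $A$ and $K\pi v$, so it is non-degenerate whenever $h(\pi v,\pi v)\ne0$.

Since $\dim C>\dim A$, there is a non-zero $x\in C\cap A^\perp$. Since $C$ is non-degenerate, there is $y\in C$ with $h(x,y)\ne0$. Then $h(\pi x,\pi y)=h(x,y)\ne0$, so $\pi(C)$ contains a non-isotropic vector. By (P3),
$$\Pr_{v\in C}[A+Kv\notin P]\ \le\ \Pr_{v\in C}[h(\pi v,\pi v)=0]\ \le\ c/q.$$
For finite $K$ the first inequality is strict, because $v=0$ belongs to the second event but not to the first. ∎

*Proof of Theorem A.* The case $n=0$ is trivial, so let $n\ge1$. If $K$ is infinite, then $\varepsilon(P)=0$. If $K$ is finite, then the integer $2^{n-1}c$ is at most $q-1$, so
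$$2^{n-1}\varepsilon(P)<2^{n-1}c/q\le1-1/q.$$
In both cases Theorem B applies. ∎

**On condition $(*)$.** Suppose that all vectors of a non-degenerate plane $E$ are isotropic. Choose $x,y\in E$ with $h(x,y)=1$. Then
$$0=h(\lambda x+y,\lambda x+y)=\lambda+\lambda^\sigma\qquad\text{for all }\lambda\in K.$$
This forces $\operatorname{char}K=2$ and $\sigma=\mathrm{id}$, so $(*)$ is automatic in every other case.

If such a plane $E$ exists, then either $E=V$ and $\Gamma$ is empty, or $E$ is a vertex lying in no $(n-1)$-simplex. Either way, $\Gamma$ is not Cohen–Macaulay of dimension $n-1$. So $(*)$ is necessary.

For example, take the dot product on $K^3$ in characteristic two (compare [11, §2.1]). The plane $x_1+x_2+x_3=0$ is an isolated vertex, so $\Gamma$ is disconnected however large $K$ is.

## 5. Generalized Phan geometries

This section is not needed for Theorem A. It shows that Theorem B also gives the more general result of [5].

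Let $0=V_0\subsetneq V_1\subsetneq\dots\subsetneq V_{t+1}=V$ be a flag. For $0\le i\le t$, let $\omega_i$ be a form on $V_{i+1}$ with radical $V_i$. As above, we require each $\omega_i$ to satisfy $(*)$, which is automatic unless $\operatorname{char}K=2$ and $\sigma=\mathrm{id}$. The associated *generalized Phan geometry* consists of the proper non-zero subspaces $W$ such that

1. for every $i$, either $W\cap V_i=0$ or $W+V_i=V$;
2. for the least $i$ with $W\cap V_{i+1}\ne0$, this intersection is $\omega_i$-non-degenerate.

**Theorem C** ([5, Theorem 4.6 and Corollary 4.7]). *If $2^{n-1}cm<q$, then the intersection of $m\ge1$ generalized Phan geometries in $V$ is Cohen–Macaulay of dimension $n-1$ and is an $(n-1)$-bouquet.*

*Proof.* By (P1), $\varepsilon(P_1\cap\dots\cap P_m)\le\sum_j\varepsilon(P_j)$ for any families $P_j$. It therefore suffices to prove Lemma 2 for the family $P$ consisting of one generalized Phan geometry together with $0$ and $V$. Theorem B then applies as before.

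We first restate the definition, counting the zero space as non-degenerate. If $\operatorname{codim}V_{i+1}\le\dim W\le\operatorname{codim}V_i$, then
$$W\in P\iff W+V_{i+1}=V\ \text{ and }\ W\cap V_{i+1}\text{ is $\omega_i$-non-degenerate}.\tag{$\dagger$}$$
This is clear for $W=0$ and $W=V$, so let $W$ be proper and non-zero. If $W\in P$, then condition 1 and the bounds on $\dim W$ give $W+V_{i+1}=V$ and $W\cap V_i=0$. Condition 2 then gives the non-degeneracy. Conversely, the right side of $(\dagger)$ forces $W\cap V_i=0$, so condition 1 holds. Condition 2 is immediate unless $W\cap V_{i+1}=0$. In that case $W\cap V_{i+2}$ is a complement in $V_{i+2}$ to the radical of $\omega_{i+1}$, so it is non-zero and non-degenerate.

Now let $A,C\in P$ with $\dim A<\dim C$. Choose $i$ with $\operatorname{codim}V_{i+1}\le\dim A<\operatorname{codim}V_i$, and write $M=V_{i+1}$ and $\omega=\omega_i$. Let $B$ be the orthogonal complement of $A\cap M$ in $M$. By $(\dagger)$, we have $M=(A\cap M)\oplus B$ and $V=A\oplus B$. Let $\pi:V\to B$ be the projection along $A$.

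The space $(A+Kv)\cap M$ is the orthogonal sum of $A\cap M$ and $K\pi v$. By $(\dagger)$, it follows that $A+Kv\in P$ whenever $\omega(\pi v,\pi v)\ne0$. As in Lemma 2, it remains only to show that $\omega$ is not identically zero on $\pi(C)$.

* Suppose $\dim C\le\operatorname{codim}V_i$. By $(\dagger)$, the space $C\cap M$ is non-degenerate and has larger dimension than $A\cap M$. So there are $x\in C\cap B$ and $y\in C\cap M$ with $\omega(\pi x,\pi y)=\omega(x,y)\ne0$.
* Suppose $\dim C>\operatorname{codim}V_i$. Then $C+V_i=V$ by condition 1. Since $V_i\subseteq B$, this gives $\pi(C)+V_i=B$. The radical of $\omega|_B$ is $V_i$, and $\dim B=\operatorname{codim}A>\dim V_i$. So $\omega$ is non-zero on $B$, and hence on $\pi(C)$. ∎

If $t=n$, each $\omega_i$ has rank one, and the equation $\omega(\pi v,\pi v)=0$ defines a hyperplane of $C$. We may then replace $c$ by $1$. This gives the Cohen–Macaulay property of the geometry opposite a chamber for $2^{n-1}<q$, as stated in [5, Corollary 4.9]; that result is due to Abels and Abramenko [1, 2].
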